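\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{say}[Theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Log Fano blow-ups of projective spaces at arbitrary points}
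\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the finite subsets of $\P^n$, in arbitrary position, whose blow-up is log Fano. All but $O(n^2)$ of the points must lie on a forest, a special kind of union of rational normal curves. Conversely, every finite subset of a forest has log Fano blow-up, with an explicit determinantal boundary. We also bound the number of points in terms of the singularities of the anticanonical model; in the canonical case the bound is within one of the optimum. Finally, we show that all blow-ups at points of a connected curve are Mori dream spaces if and only if the curve has minimal degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a finite set of distinct points in the complex projective space $\P^n$, $n\geq 2$, and let $X_Z$ be the blow-up of $\P^n$ at $Z$. The Cox rings of these varieties are the invariant rings with which Nagata answered Hilbert's fourteenth problem, so their birational geometry can be infinitely complicated. It is governed by finite data when $X_Z$ is a \emph{Mori dream space}, that is, when its Cox ring is finitely generated \cite{HK}. By \cite[Corollary 1.3.2]{BCHM}, this is guaranteed by the following condition.

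\begin{Definition}
A normal $\Q$-factorial projective variety $X$ is \emph{log Fano} if it carries an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.
\end{Definition}

For general points the picture is complete. Building on Mukai \cite{Mu} and Castravet and Tevelev \cite{CT}, Araujo and Massarenti \cite[Theorem 1.3]{AM} showed that $X_Z$ is log Fano exactly when $|Z|\leq 8,7,8$ for $n=2,3,4$, and when $|Z|\leq n+3$ for $n\geq 5$. They also wrote down boundary divisors for $|Z|\leq n+3$. Later work has dealt with general points on products of projective spaces \cite{LP,GPP} and with $n+4$ general points of $\P^n$ \cite{ACKM}.

Special positions allow many more points. For instance, any number of points on a rational normal curve gives a Mori dream space \cite[Theorem 1.2]{CT}. In the plane, Testa, V\'arilly-Alvarado and Velasco \cite{TVV} found all $Z$ for which $-K_{X_Z}$ is big. Here we drop every hypothesis on the position of the points, in every dimension, and ask:

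\begin{center}
\textit{How must the points of $Z$ be placed for $X_Z$ to be log Fano, and how many can there be?\\
Which curves can replace the rational normal curve?}
\end{center}

The answers involve two classes of reducible curves. Throughout, a \emph{curve} is a reduced closed subscheme of $\P^n$ of pure dimension one, and $\langle C\rangle$ is the linear span of $C$. A \emph{rational normal curve} is an irreducible curve $C$ with $\deg C=\dim\langle C\rangle$; it need not span $\P^n$.

\begin{Definition}\label{def:forest}
A curve $C$ is \emph{small} if its components are rational normal curves, and can be ordered as $C_1,\dots,C_s$ so that, for each $i\geq 2$, the intersection
$$
\langle C_1\cup\dots\cup C_{i-1}\rangle\cap\langle C_i\rangle
$$
is either empty or a single point lying on both $C_1\cup\dots\cup C_{i-1}$ and $C_i$. A \emph{forest} is a small curve $C$ each of whose components contains at most two singular points of $C$. The empty set counts as a forest.
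\end{Definition}

Small curves are the one-dimensional small algebraic sets of \cite{EGHP}. The connected ones are the connected curves of minimal degree.

\begin{Example}\label{ex:intro}
Every forest in $\P^3$ is contained in one of the following: a twisted cubic, a conic together with a line meeting it and not lying in its plane, a chain of three non-coplanar lines, or three concurrent non-coplanar lines. In suitable coordinates these are double curves of the log canonical quartics
$$
(x_0x_2-x_1^2)(x_1x_3-x_2^2),\qquad (x_0x_2-x_1^2)x_1x_3,\qquad x_0x_1x_2x_3,
$$
the last one serving for both unions of lines. The first small curve that is not a forest appears in $\P^4$. It consists of three general lines and their common transversal.
\end{Example}

Our main result says that forests account for all log Fano blow-ups, up to quadratically many points.

\begin{Theorem}\label{thm:main}
Let $Z\subset\P^n$ be any finite set, $n\geq 2$.
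\begin{enumerate}
\item If $X_Z$ is log Fano, then there is a forest $C\subset\P^n$ with
$$
|Z\setminus C|\ <\ 9\binom{n+1}{2}.
$$
One can take for $C$ the union of all irreducible curves $D$ with $\sum_{p\in Z}\mult_pD\geq 9\deg D$.
\item If $Z$ is contained in a forest, then $X_Z$ is log Fano.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:curves}
Let $C\subset \P^n$ be a curve. Then $X_Z$ is log Fano for every finite $Z\subset C$ if and only if $C$ is a forest.
\end{Corollary}

The order of growth in (1) is optimal: there are log Fano blow-ups for which every forest misses at least $\binom n2$ of the points (Example~\ref{ex:roots}). The theorem stops short of a full list, since it does not say which points may be added to a given forest, and we do not claim that the constant $9$ is best possible.

The number of points can grow only if the \emph{anticanonical model} $\Proj\bigoplus_m H^0(X_Z,-mK_{X_Z})$ becomes very singular. In qualitative form this follows from Birkar's boundedness theorem \cite{Bi}. We prove an explicit bound, which for $n=2$ and $\epsilon=1$ is the classical bound of eight points.

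\begin{Theorem}\label{thm:count}
Suppose that $X_Z$ is log Fano, and that all log discrepancies of its anticanonical model are at least $\epsilon\in(0,1]$. Then
$$
|Z|\ <\ \frac{n+1}{n-1}\cdot\frac{(n+\epsilon)(n-1+\epsilon)}{\epsilon(1+\epsilon)}.
$$
In particular, if $n\geq 3$ and the anticanonical model has canonical singularities, then $|Z|\leq\binom{n+2}{2}+1$. For every $n$ there is such a blow-up with $|Z|=\binom{n+2}{2}$.
\end{Theorem}

For Mori dream spaces the condition on singular points disappears. The next result extends the theorem of Castravet and Tevelev to all connected curves for which it is true.

\begin{Theorem}\label{thm:mds}
If $Z$ is contained in a small curve, then $X_Z$ is a Mori dream space. Conversely, if $C$ is a connected curve and $X_Z$ is a Mori dream space for every finite $Z\subset C$, then $C$ is small.
\end{Theorem}

For example, nine points on each of three general lines of $\P^4$ give a Mori dream space that is not log Fano. The first half of Theorem~\ref{thm:mds} comes from a general gluing statement, Theorem~\ref{thm:glue}: finite generation survives when two configurations are joined at a common point.

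Here is the plan of the paper, together with the sources of the methods. Section~\ref{sec:prelim} restates the log Fano condition in terms of a divisor on $\P^n$ and collects facts on small curves. In Section~\ref{sec:count} we differentiate the equation of this divisor, in the manner of Faltings \cite{Fa} and Ein, K\"uchle and Lazarsfeld \cite{EKL}. Intersecting the derivatives gives a $1$-cycle of degree less than $\binom{n+1}2$ through $Z$, and also proves Theorem~\ref{thm:count}. In Section~\ref{sec:heavy} we show that the curves containing many points of $Z$ form a forest, using multiplier ideals along the lines of Esnault and Viehweg \cite{EV}. Section~\ref{sec:explicit} constructs boundary divisors for points on a forest. They generalize the secant hypersurfaces of \cite{CT,AM}, but we control their singularities by a degeneration and need no log resolution. Section~\ref{sec:mds} treats Mori dream spaces.

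\section{Log Fano blow-ups and small curves}\label{sec:prelim}

We use the terminology of \cite{KM} for singularities of pairs.

\begin{Notation}
We write $H$ for the pullback to $X_Z$ of the hyperplane class, $E_p$ for the exceptional divisor over $p\in Z$, and $E=\sum E_p$. Thus $-K_{X_Z}=(n+1)H-(n-1)E$. The projection from a point $p$ is $\pi_p:\P^n\dashrightarrow\P^{n-1}$.
\end{Notation}

\begin{Definition}
A \emph{$Z$-boundary} is an effective $\Q$-divisor $\Delta$ on $\P^n$ such that $(\P^n,\Delta)$ is klt, $\deg\Delta\leq n+1$, and $\mult_p\Delta\geq n-1$ for all $p\in Z$. It is \emph{strict} if $\deg\Delta<n+1$.
\end{Definition}

\begin{Lemma}\label{lem:boundary}
The variety $X_Z$ is log Fano if and only if there is a strict $Z$-boundary. In that case $X_{Z'}$ is log Fano for every $Z'\subset Z$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be a strict $Z$-boundary, with strict transform $\widetilde\Delta$, and set
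$$
\Delta_X=\widetilde\Delta+\sum_{p\in Z}(\mult_p\Delta-n+1)E_p .
$$
This is the crepant pullback of $\Delta$. It is effective, $(X_Z,\Delta_X)$ is klt, and $-(K_{X_Z}+\Delta_X)\sim_\Q\delta H$ with $\delta>0$. So $\Delta_X+\eta E$ makes $X_Z$ log Fano for small rational $\eta>0$.

Conversely, let $\Delta_X$ make $X_Z$ log Fano. For small rational $\delta>0$ the class $-(K_{X_Z}+\Delta_X)-\delta H$ is ample, and is represented by an effective $\Q$-divisor $A$ with $(X_Z,\Delta_X+A)$ klt. Since $K_{X_Z}+\Delta_X+A\sim_\Q-\delta H$, the divisor $\Delta_X+A$ is the crepant pullback of its image in $\P^n$. This image is therefore a strict $Z$-boundary. The last assertion holds because a $Z$-boundary is also a $Z'$-boundary.
\end{proof}

\begin{Lemma}\label{lem:project}
Let $n\geq 3$, $p\in Z$ and $Z'=\pi_p(Z\setminus\{p\})\subset\P^{n-1}$. If $X_Z$ is log Fano, then so is $X_{Z'}$.
\end{Lemma}

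\begin{proof}
After discarding points we may assume that $\pi_p$ is injective on $Z\setminus\{p\}$. Pull back the $\P^1$-bundle $X_{\{p\}}\to\P^{n-1}$ to $X_{Z'}$. Each $q\in Z\setminus\{p\}$ defines a section of this bundle over the exceptional divisor of $\pi_p(q)$. Let $W\to X_{Z'}$ be the $\P^1$-bundle obtained by elementary transformations along these sections. In local coordinates $z,w_1,\dots,w_{n-1}$ at $q$, with $\pi_p$ given by the $w_i$, the new divisor is the monomial valuation giving weight one to every coordinate, so it is $E_q$. Hence $X_Z\dashrightarrow W$ is an isomorphism in codimension one. The log Fano property passes to small $\Q$-factorial modifications \cite[Proposition 2.3]{AM} and to images under surjective morphisms \cite[Corollary 1.3]{GOST}.
\end{proof}

\begin{say}[Small curves]\label{small}
By \cite[Theorem 0.4]{EGHP}, a curve $C$ is small if and only if $\cI_C$ is $2$-regular, that is,
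$$
H^1(\P^n,\cI_C(1))=0\quad\text{and}\quad H^1(C,\cO_C)=0 .
$$
In particular $\cI_C(2)$ is then globally generated. If a small curve $C$ has $c$ connected components, induction along the ordering in Definition~\ref{def:forest} gives
\begin{equation}\label{eq:span}
\dim\langle C\rangle+1=\deg C+c .
\end{equation}
So a small curve in $\P^n$ has degree at most $n$.

If $T$ is any curve and $D$ is an irreducible curve meeting it, then
\begin{equation}\label{eq:add}
\dim\langle T\cup D\rangle\leq\dim\langle T\rangle+\deg D,
\end{equation}
with equality exactly when $D$ is a rational normal curve and $\langle T\rangle\cap\langle D\rangle$ is one point. Adding components one at a time, we see that a connected curve satisfies $\dim\langle C\rangle\leq\deg C$. It has \emph{minimal degree} if equality holds. In that case it is small, and all its connected subcurves have minimal degree. By \eqref{eq:span}, every connected subcurve of a small curve has minimal degree.
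\end{say}

\section{Bounding the number of points}\label{sec:count}

In this section $Z$ is nonempty. Given a $Z$-boundary $\Delta$ and an irreducible subvariety $W\subset\P^n$ of dimension $w$, we set
$$
a(W)=n-w-\mult_W\Delta .
$$
Then $a(\P^n)=0$. For $W\neq\P^n$ the number $a(W)$ is the log discrepancy of the divisor obtained by blowing up the generic point of $W$, and so $a(W)>0$.

\subsection{A $1$-cycle through the points}

\begin{Proposition}\label{prop:cycle}
If $X_Z$ is log Fano, there is an effective $1$-cycle $\Gamma$ on $\P^n$, with rational coefficients, such that $\deg\Gamma<\binom{n+1}2$ and $\mult_p\Gamma\geq 1$ for all $p\in Z$.
\end{Proposition}

The proof rests on the following lemma, which lowers the dimension of a cycle even if it lies in the support of $\Delta$.

\begin{Lemma}\label{lem:cut}
Let $\Delta$ be a $Z$-boundary and $W\subset\P^n$ an irreducible subvariety of dimension $w\geq 1$.
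\begin{enumerate}
\item There is an effective $\Q$-divisor $\Delta_W$ of degree $\deg\Delta-\mult_W\Delta$, whose support does not contain $W$, with $\mult_x\Delta_W\geq\mult_x\Delta-\mult_W\Delta$ for all $x\in\P^n$.
\item There is an effective $(w-1)$-cycle $W'$, with rational coefficients, such that $\mult_pW'\geq\mult_pW$ for all $p\in Z$ and
$$
\deg W'\ \leq\ \frac{w+1+a(W)}{w-1+a(W)}\,\deg W .
$$
This inequality is strict if $\Delta$ is strict.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\Delta=\frac1m\{F=0\}$ for a form $F$, and let $\mu=\mult_W\Delta$. Some partial derivative $G$ of $F$ of order $m\mu$ does not vanish identically on $W$. Then $\Delta_W=\frac1m\{G=0\}$ satisfies (1).

As $\mu=n-w-a(W)$, the divisor $\Delta_W$ has degree at most $w+1+a(W)$, and less than that if $\Delta$ is strict. Its multiplicity at each point of $Z$ is at least $w-1+a(W)>0$. Set
$$
W'=\frac{W\cdot\Delta_W}{w-1+a(W)} .
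$$
Now (2) follows from B\'ezout's theorem and the inequality $\mult_p(W\cdot\Delta_W)\geq\mult_pW\cdot\mult_p\Delta_W$ for proper intersections \cite[Section 12.4]{Fu}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Fix a strict $Z$-boundary and start from the cycle $[\P^n]$, which has multiplicity one everywhere. Apply Lemma~\ref{lem:cut}(2) to each component of the current cycle, successively for $w=n,n-1,\dots,2$. Multiplicities at the points of $Z$ do not decrease. Since $a(W)\geq 0$, the resulting $1$-cycle has degree less than
\[
\prod_{w=2}^n\frac{w+1}{w-1}=\binom{n+1}{2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
Let $Y$ be the anticanonical model of $X=X_Z$. Since $X$ is a Mori dream space with $-K_X$ big, $X\dashrightarrow Y$ is a birational contraction and $-K_Y$ is ample. For $m$ large and divisible, pushforward identifies $|-mK_X|$ with the very ample system $|-mK_Y|$. Take a general $D\in|-mK_X|$, and let $\Delta_m$ and $\Delta_{Y}$ be the images of $\frac1mD$ in $\P^n$ and in $Y$. The pairs $(\P^n,\Delta_m)$ and $(Y,\Delta_Y)$ are defined by the same rational pluricanonical form, so they have the same log discrepancies. By Bertini's theorem on a log resolution of $Y$, these are at least $\epsilon_m=\min\{\epsilon,1-\frac1m\}$. Thus $\Delta_m$ is a $Z$-boundary with $a(W)\geq\epsilon_m$ for all $W\neq\P^n$.

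Fix also a strict $Z$-boundary $\Delta$. The $(n-1)$-cycle $\frac1{n-1}\Delta$ has multiplicity at least one at each point of $Z$. Apply Lemma~\ref{lem:cut}(2) to it for $w=n-1,\dots,1$, using the boundary $\Delta_m$. We obtain an effective $0$-cycle in which each point of $Z$ has coefficient at least one. Hence
$$
|Z|\ \leq\ \frac{\deg\Delta}{n-1}\prod_{w=1}^{n-1}\frac{w+1+\epsilon_m}{w-1+\epsilon_m}
\ =\ \frac{\deg\Delta}{n-1}\cdot\frac{(n+\epsilon_m)(n-1+\epsilon_m)}{\epsilon_m(1+\epsilon_m)} .
$$
Letting $m\to\infty$ and using $\deg\Delta<n+1$ gives the stated inequality. For $\epsilon=1$ it reads
$$
|Z|<\frac{n(n+1)^2}{2(n-1)}=\binom{n+2}2+\frac{n+1}{n-1},
$$
and the last term is at most $2$ when $n\geq3$. The next example completes the proof. \qed

\begin{Example}\label{ex:roots}
Realize $\P^n$ as the hyperplane $\{x_0+\dots+x_{n+1}=0\}$ of $\P^{n+1}$, and let $Z$ consist of the $\binom{n+2}2$ points $[e_i-e_j]$. The hyperplanes $H_i=\{x_i=0\}$ of $\P^n$ form a simple normal crossing divisor $B$ of degree $n+2$, with multiplicity $n$ at each point of $Z$. So $\frac{n-1}{n}B$ is a strict $Z$-boundary, and $X_Z$ is log Fano.

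Let us check that the anticanonical model $Y$ has canonical singularities. Write $A$ for log discrepancies. The crepant pullback of $B-H_i$ to $X_Z$ is an effective anticanonical divisor, and so is its image in $Y$. Hence, for every divisorial valuation $v$ and every $i$,
$$
A_Y(v)\ \geq\ A_{(\P^n,B-H_i)}(v)\ =\ A_{(\P^n,B)}(v)+v(H_i).
$$
If the center of $v$ lies in some $H_i$, the right side is at least one for that $i$. Otherwise it equals $A_{\P^n}(v)\geq 1$.

Finally, $x_ix_j$ vanishes at all points of $Z$ except $[e_i-e_j]$, so $Z$ imposes independent conditions on quadrics. A nonempty forest $C$ with $c$ connected components has $h^0(\cO_C(2))=2\deg C+c\leq 2n+1$, by \eqref{eq:span}. It therefore misses at least $\binom{n+2}2-(2n+1)=\binom n2$ points of $Z$.
\end{Example}

\section{Curves through many of the points}\label{sec:heavy}

Throughout this section $X_Z$ is log Fano and $\Delta$ is a strict $Z$-boundary. We call an irreducible curve $C\subset\P^n$ \emph{heavy} for $Z$ if
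$$
\sum_{p\in Z}\mult_pC\ \geq\ 9\deg C .
$$
By Lemma~\ref{lem:cut}(2) with $w=1$, the left side is less than $\big(1+\frac{2}{a(C)}\big)\deg C$. So a heavy curve satisfies
\begin{equation}\label{eq:quarter}
a(C)<\tfrac14 .
\end{equation}

\begin{Theorem}\label{thm:heavy}
Every finite union of heavy curves is a forest.
\end{Theorem}

Two lemmas are needed. The first gives the vanishings that characterize small curves.

\begin{Lemma}\label{lem:vanish}
Let $C$ be a curve whose components are heavy. Suppose that there is an ideal sheaf $\fa$ with zero set $C$, equal to $\cI_C$ away from finitely many points, such that $\fa(4)$ is globally generated.
\begin{enumerate}
\item We have $H^1(\P^n,\cI_C(1))=0$.
\item If each component $C_i$ contains at least $5\deg C_i$ points of $Z$ at which $C$ is smooth, then $H^1(C,\cO_C)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\cJ=\cJ\big((\P^n,\Delta);\fa^{1/4}\big)$ be the multiplier ideal. Since $(\P^n,\Delta)$ is klt, $\fa\subset\cJ$. By \eqref{eq:quarter}, $\cJ$ is nontrivial at the generic point of each component of $C$, so $\cJ\subset\cI_C$. Thus $\cI_C/\cJ$ has finite support. For a general quartic $Q$ in $H^0(\fa(4))$ we have $\cJ=\cJ(\Delta+\frac14Q)$, and $\deg(\Delta+\frac14Q)<n+2$. Nadel vanishing \cite[Theorem 9.4.8]{La} gives $H^1(\cJ(1))=0$, and this group surjects onto $H^1(\cI_C(1))$.

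(2) Choose $Z'\subset Z$ consisting of smooth points of $C$, exactly $5\deg C_i$ of them on each $C_i$. The variety $X_{Z'}$ is log Fano, and the strict transform $\widetilde C\subset X_{Z'}$ is isomorphic to $C$. Let $E'$ be the sum of the exceptional divisors of $X_{Z'}$, and put $N=5H-E'$.

The divisor $N$ has degree zero on each component of $\widetilde C$ and positive degree on curves in $E'$. If $\gamma$ is any other irreducible curve, some quartic contains $C$ but not the image of $\gamma$. Hence $(4H-E')\cdot\gamma\geq0$ and $N\cdot\gamma\geq H\cdot\gamma>0$. So $N$ is nef, and by the base point free theorem it defines a contraction $f$ of $X_{Z'}$. The curves contracted by $f$ are exactly the components of $\widetilde C$. In particular the fibers have dimension at most one, and $R^2f_*\cI_{\widetilde C}=0$. Since $X_{Z'}$ is log Fano, relative Kawamata--Viehweg vanishing gives $R^1f_*\cO_{X_{Z'}}=0$. It follows that $R^1f_*\cO_{\widetilde C}=0$. As $f(\widetilde C)$ is finite, this means $H^1(C,\cO_C)=0$.
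\end{proof}

\begin{Lemma}\label{lem:rnc}
Every heavy curve $C$ is a rational normal curve.
\end{Lemma}

\begin{proof}
We use induction on $r=\dim\langle C\rangle$, for all $n$ and $Z$ at once. The case $r=1$ is trivial.

Let $r=2$, and set $P=\langle C\rangle$. Take $\Delta_P$ as in Lemma~\ref{lem:cut}(1). Its restriction to the plane $P$ has degree less than $3+a(P)$, and contains $C$ with coefficient at least
$$
\mult_C\Delta-\mult_P\Delta=1+a(P)-a(C)>\tfrac34+a(P).
$$
Since $a(P)\geq0$, this forces $\deg C<4$. An irreducible plane cubic has at most one singular point, of multiplicity two. If it were heavy, it would have at least $25$ smooth points in $Z$, and Lemma~\ref{lem:vanish}(2) with $\fa=\cI_C$ would give $H^1(\cO_C)=0$, which is false. So $C$ is a conic.

Let $r\geq 3$. For $p\in Z\cap C$, let $C_p\subset\P^{n-1}$ be the closure of $\pi_p(C)$, and let $e_p$ be the degree of $C\dashrightarrow C_p$. Then $e_p\deg C_p=\deg C-\mult_pC$. For $z\in C_p$, pulling back a general hyperplane through $z$ to the normalization of $C$ shows that
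$$
e_p\mult_zC_p\ \geq\sum_{q\neq p,\ \pi_p(q)=z}\mult_qC .
$$
Summing over $z\in Z'=\pi_p(Z\setminus\{p\})$, we get
$$
e_p\sum_{z\in Z'}\mult_zC_p\ \geq\ 9\deg C-\mult_pC\ \geq\ 9e_p\deg C_p .
$$
So $C_p$ is heavy for $Z'$. By Lemma~\ref{lem:project} and induction, it is a rational normal curve of degree $r-1\geq2$.

Multiplicities of $C$ are at most $\deg C$, so $Z\cap C$ contains two distinct points $p,q$. Let $C_{pq}$ be the image of $C$ under projection from the line $\langle p,q\rangle$. The map $C_p\dashrightarrow C_{pq}$ is the projection of a rational normal curve of degree at least two from one of its points, so it is birational. The same holds for $C_q$. Thus $\CC(C_p)=\CC(C_q)$ as subfields of $\CC(C)$. These two subfields generate $\CC(C)$, because a point off $\langle p,q\rangle$ is determined by its images under $\pi_p$ and $\pi_q$. Therefore $e_p=e_q=1$. Now $\pi_q$ is a birational morphism from $C\setminus\{q\}$ to the smooth curve $C_q$, hence an open embedding. So $C$ is smooth at $p$, and $\deg C=\deg C_p+1=r$.
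\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Let $C_1,\dots,C_s$ be distinct heavy curves and $C$ their union. By Lemma~\ref{lem:rnc} each $C_i$ is a rational normal curve, so it contains at least $9\deg C_i$ points of $Z$. We use induction on $s$, and may assume that $s\geq 2$ and that $T=C_1\cup\dots\cup C_{s-1}$ is a forest.

We first show that $C$ is small. Both $\cI_T$ and $\cI_{C_s}$ are generated by quadrics, so Lemma~\ref{lem:vanish} applies with $\fa=\cI_T\cdot\cI_{C_s}$. Some quadric contains $T$ but not $C_s$, so $C_s$ contains at most $2\deg C_s$ singular points of $C$. Likewise, for $i<s$, the curve $C_i$ meets $C_s$ in at most $2\deg C_i$ points, and it contains at most two singular points of $T$. Hence every $C_i$ contains at most $4\deg C_i$ singular points of $C$, which leaves at least $5\deg C_i$ smooth points in $Z$. By Lemma~\ref{lem:vanish} and Paragraph~\ref{small}, $C$ is small.

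Suppose now that a component $D_0$ of $C$ contains three singular points $q_1,q_2,q_3$ of $C$. Choose components $D_j\neq D_0$ with $q_j\in D_j$, and put $d_j=\deg D_j$. Connected subcurves of $C$ have minimal degree. So $D_j$ meets $D_0$ only at $q_j$, the three curves $D_j$ are distinct, and equality holds in \eqref{eq:add} as they are added to $D_0$. It follows that the vector space underlying $\langle D_0\cup\dots\cup D_3\rangle$ splits as $V_0\oplus U_1\oplus U_2\oplus U_3$, where
$$
\langle D_0\rangle=\P(V_0),\qquad \langle D_j\rangle=\P(\CC q_j\oplus U_j),\qquad \dim U_j=d_j .
$$
Project successively from $d_0-1$ points of $Z\cap D_0$ different from the $q_j$. By Lemma~\ref{lem:project}, the resulting set $Z'$ has log Fano blow-up. The curve $D_0$ maps isomorphically onto a line, so the $q_j$ have distinct images. For $j\geq1$, the span of $D_j$ maps isomorphically onto its image. We obtain rational normal curves $D_1',D_2',D_3'$ of degrees $d_1,d_2,d_3$, heavy for $Z'$, whose spans are pairwise disjoint.

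Let $D'$ be their union. The curve $D_1'\cup D_2'$ is small, so Lemma~\ref{lem:vanish}(1) applies to $D'$ with $\fa=\cI_{D_1'\cup D_2'}\cdot\cI_{D_3'}$. It says that linear forms surject onto $H^0(\cO_{D'}(1))$, which has dimension $d_1+d_2+d_3+3$. But the span of $D'$ comes from a vector space of dimension $d_1+d_2+d_3+2$. This contradiction shows that $C$ is a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A forest has degree at most $n$. By Theorem~\ref{thm:heavy} there are therefore at most $n$ heavy curves, and their union $C$ is a forest. We may assume that $Z\neq\emptyset$. Let $\Gamma=\sum c_j\Gamma_j$ be the cycle of Proposition~\ref{prop:cycle}. Only components that are not heavy pass through points of $Z\setminus C$. Hence
\[
|Z\setminus C|\ \leq\sum_{\Gamma_j\text{ not heavy}}c_j\sum_{p\in Z}\mult_p\Gamma_j\ \leq\ 9\deg\Gamma\ <\ 9\binom{n+1}2 . \qedhere
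\]
\end{proof}

\section{Explicit boundary divisors for points on a forest}\label{sec:explicit}

We start by attaching determinantal hypersurfaces of degree $n+1$ to a forest $C\subset\P^n$.

\begin{Notation}\label{not:matrix}
On each component of $C$ choose two distinct points, called its \emph{ends}, which include all the singular points of $C$ on that component. There are homogeneous coordinates $x_0,\dots,x_n$ with the following properties.
\begin{itemize}
\item[-] To each component, of degree $d$, there corresponds a \emph{string} $(i_0,\dots,i_d)$ of distinct indices. The component is parametrized by $x_{i_a}=s^{d-a}t^a$, the other coordinates being zero. Its ends are the coordinate points with indices $i_0$ and $i_d$.
\item[-] Two strings share at most one index, and it is the first or last index of both.
\end{itemize}
Indeed, add the components in the order of Definition~\ref{def:forest}. The span of each new component meets the previous span in at most one point, which is an end both of it and of an earlier component. We rescale the parametrization to match the basis vector already chosen at that point.

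Define a symmetric $(n+1)\times(n+1)$ matrix $M$ of linear forms by $M_{ii}=x_i$ for all $i$, by
$$
M_{i_ai_b}=x_{i_{(a+b)/2}}\quad\text{if $(i_0,\dots,i_d)$ is a string and } a\equiv b \pmod 2,
$$
and by setting all other entries equal to zero. We call $\{\det M=0\}$ the \emph{hypersurface attached to $C$} and the chosen ends.
\end{Notation}

Now let $Z\subset C$ be finite, and order the components $C_1,\dots,C_s$ as in Definition~\ref{def:forest}. Set
$$
Z_i=(Z\cap C_i)\setminus(C_1\cup\dots\cup C_{i-1}),\qquad k_i=|Z_i| .
$$
The curve $C_1\cup\dots\cup C_i$ is a forest with at most one singular point on $C_i$. So for $p\in Z_i$ we can choose its ends so that $p$ is one of them. Let $B_p$ be the attached hypersurface. Starting from a coordinate simplex $B^{(0)}=\{x_0\cdots x_n=0\}$, define
\begin{equation}\label{eq:rec}
B^{(i)}=\frac{1}{nk_i+1}\Big(B^{(i-1)}+n\sum_{p\in Z_i}B_p\Big),\qquad 1\leq i\leq s .
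\end{equation}

\begin{Theorem}\label{thm:explicit}
For every sufficiently small rational $\eta>0$, the divisor $(1-\eta)B^{(s)}$ is a strict $Z$-boundary.
\end{Theorem}

The proof uses the following properties of the attached hypersurfaces. For a single rational normal curve, $\det M$ is a product of two Hankel determinants, whose squarefree initial term is used in \cite{CMSV} to prove $F$-purity.

\begin{Lemma}\label{lem:det}
Let $B$ be the hypersurface attached to a forest $C$ and a choice of ends. Then $(\P^n,B)$ is log canonical, $B$ has multiplicity at least $n-1$ at every point of $C$, and it has multiplicity at least $n$ at every end.
\end{Lemma}

\begin{proof}
Give the variable $x_{i_a}$ of a string $(i_0,\dots,i_d)$ the weight $\omega_{i_a}=a(a-d)$, and give weight zero to variables in no string. This is consistent, since shared indices get weight zero. As $a(a-d)$ is strictly convex in $a$, a nonzero entry $M_{ij}$ with $i\neq j$ has weight less than $\frac12(\omega_i+\omega_j)$. So $x_0\cdots x_n$ is the only term of maximal weight in the expansion of $\det M$. In particular $\det M\neq0$, and a one-parameter group of projectivities degenerates $B$ to the coordinate simplex. The simplex is log canonical, and therefore so is $B$, by semicontinuity of log canonical thresholds \cite[Section 9.5]{La}.

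The entries of $M$ off the diagonal are interior variables of strings, and each interior variable belongs to just one string. So at a point of the component with string $(i_0,\dots,i_d)$, only the entries $M_{i_ai_b}$ with $a\equiv b\pmod 2$ can be nonzero. They equal $s^{d-(a+b)/2}t^{(a+b)/2}$, and form two blocks of rank at most one, one for each parity. Thus $M$ has rank at most two along $C$. At an end, exactly one entry of $M$ is nonzero. The multiplicity of $\det M$ at a point is at least the corank of $M$ there, which gives the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Each $B^{(i)}$ is a convex combination of log canonical hypersurfaces of degree $n+1$, so it is log canonical of degree $n+1$. We show by induction that $\mult_pB^{(i)}>n-1$ for all $p\in Z_1\cup\dots\cup Z_i$.

If $p\in Z_j$ with $j<i$, this follows from \eqref{eq:rec} and the induction hypothesis, because every $B_q$ with $q\in Z_i$ has multiplicity at least $n-1$ along $C_1\cup\dots\cup C_i$. If $p\in Z_i$, then in addition $\mult_pB_p\geq n$, and so
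$$
\mult_pB^{(i)}\ \geq\ \frac{n\big(k_i(n-1)+1\big)}{nk_i+1}\ =\ n-1+\frac1{nk_i+1}.
$$
For small $\eta>0$, the divisor $(1-\eta)B^{(s)}$ is thus klt, has degree less than $n+1$, and still has multiplicity at least $n-1$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:curves}]
Theorem~\ref{thm:main}(2) follows from Theorem~\ref{thm:explicit} and Lemma~\ref{lem:boundary}, whose proof gives the boundary on $X_Z$ explicitly. This is also one implication of the corollary. For the other, choose $Z\subset C$ so that all components of $C$ are heavy, and apply Theorem~\ref{thm:heavy}.
\end{proof}

\begin{Remark}
Any $n+3$ general points lie on a rational normal curve of degree $n$. In that case the two components of each $B_p$ are among the secant varieties and joins used in \cite[Section 5]{AM}, and Theorem~\ref{thm:explicit} recovers the log Fano property proved there.
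\end{Remark}

\section{On the theorem of Castravet and Tevelev}\label{sec:mds}

We work with the description of Cox rings by directional derivatives; see \cite[Section 2]{SX}.

\begin{say}[Cox--Nagata rings]\label{cox}
Let $V$ be a finite-dimensional vector space, $S=\Sym V^*$, and $Z\subset\P(V)$ a finite set. Choose a vector representing each $q\in Z$, and let $\partial_q$ be the corresponding derivation of $S$. Set
$$
R(Z)=\bigoplus_{u\in\mathbb N^Z}\big\{F\in S\ \big|\ \partial_q^{u_q+1}F=0\text{ for all }q\in Z\big\}\,y^u\ \subset\ S[y_q\mid q\in Z].
$$
A form of degree $d$ is killed by $\partial_q^{u_q+1}$ exactly when it has multiplicity at least $d-u_q$ at $q$. So $R(Z)$ is the Cox ring of $X_Z$ when $\dim V\geq3$. The following facts are immediate from the definition.
\begin{enumerate}
\item[(a)] Setting $y_q=1$ maps $R(Z)$ onto $R(Z\setminus\{q\})$.
\item[(b)] If $p\in Z$ and $\pi_p$ maps $Z\setminus\{p\}$ bijectively onto $Z'$, then $R(Z')$ is the part of $R(Z)$ with $u_p=0$. It is thus a quotient of $R(Z)$.
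\item[(c)] If $V=V_1\oplus V_2$ and $Z_i\subset\P(V_i)$, then $R(Z_1\cup Z_2)=R(Z_1)\otimes R(Z_2)$. Taking $Z_2=\emptyset$, we see that finite generation of $R(Z)$ does not depend on the ambient space.
\item[(d)] If $\dim V=2$, then $R(Z)$ is finitely generated. Indeed, binary forms split into linear factors, so it is generated by the $y_q$, by $V^*\prod_q y_q$, and by the elements $\ell_q\prod_{q'\neq q}y_{q'}$, where $\ell_q$ is a linear form vanishing at $q$.
\end{enumerate}
\end{say}

The next theorem is proved by exhibiting a Segre product. Degenerations to such fiber products appear, for points on a rational normal curve and for conformal blocks, in \cite{SX,Ma}.

\begin{Theorem}\label{thm:glue}
Let $\P(V_1)$ and $\P(V_2)$ be linear subspaces of $\P^n$ meeting in exactly one point $p$, and let $Z_i\subset\P(V_i)$ be finite sets containing $p$. Then $R(Z_1\cup Z_2)$ is finitely generated if and only if $R(Z_1)$ and $R(Z_2)$ are.
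\end{Theorem}

\begin{proof}
One implication follows from \ref{cox}(a) and (c). For the other, put $Z=Z_1\cup Z_2$. By \ref{cox}(c) we may take the ambient space to be $\P(V)$ with $V=V_1+V_2$.

For $u\in\mathbb N^{Z\setminus\{p\}}$, let $S_u\subset S$ be the common kernel of the $\partial_q^{u_q+1}$ with $q\neq p$. It is stable under $\partial=\partial_p$. For $a\geq0$ put
$$
I_{a,u}=\partial^a\big(S_u\cap\ker\partial^{a+1}\big).
$$
Sending $Fy_p^ay^u$ to its leading coefficient $\frac1{a!}(\partial^aF)y_p^ay^u$ is a ring homomorphism on $R(Z)$, with kernel $y_pR(Z)$. Hence
$$
R(Z)/(y_p)\ \cong\ \bigoplus_{a,u}I_{a,u}\,y_p^ay^u .
$$
Define $S^i$, $S^i_{u_i}$, $\partial_i$ and $I^i_{a,u_i}$ in the same way for $Z_i\subset\P(V_i)$, and write $u=(u_1,u_2)$.

The surjection $V_1\oplus V_2\to V$ identifies $S$ with the kernel of $\partial_1-\partial_2$ in $S^1\otimes S^2$. On this kernel $\partial=\partial_1=\partial_2$, and $S_u=S\cap(S^1_{u_1}\otimes S^2_{u_2})$. We claim that
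\begin{equation}\label{eq:segre}
I_{a,u}=I^1_{a,u_1}\otimes I^2_{a,u_2}.
\end{equation}
If $F\in S_u\cap\ker\partial^{a+1}$, then $\partial^aF=\partial_1^aF$ lies in $I^1_{a,u_1}\otimes S^2$, and $\partial^aF=\partial_2^aF$ lies in $S^1\otimes I^2_{a,u_2}$. This gives one inclusion. For the other, take $f_i\in S^i_{u_i}$ with $\partial_i^{a+1}f_i=0$, and set
$$
F=\sum_{j=0}^a\partial_1^jf_1\otimes\partial_2^{a-j}f_2 .
$$
Then $\partial_1F=\partial_2F$, so $F\in S_u$. Moreover $\partial^aF=\partial_1^af_1\otimes\partial_2^af_2$ and $\partial^{a+1}F=0$. This proves \eqref{eq:segre}.

By \eqref{eq:segre}, $R(Z)/(y_p)$ is the Segre product of $R(Z_1)/(y_p)$ and $R(Z_2)/(y_p)$ with respect to the grading by $a$. It is the ring of invariants of a $\CC^*$-action on their tensor product, and is therefore finitely generated. Since $R(Z)$ is positively graded by total degree, it is generated by $y_p$ together with lifts of homogeneous generators of $R(Z)/(y_p)$.
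\end{proof}

For the converse in Theorem~\ref{thm:mds}, call a curve $C$ \emph{admissible} if there is a finite set $\Sigma$ such that $R(Z)$ is finitely generated for all finite $Z\subset C\setminus\Sigma$. Subcurves of admissible curves are admissible. The next lemma is a version of Zariski's example of a nef divisor that is not semiample.

\begin{Lemma}\label{lem:plane}
A plane curve $C$ of degree $d\geq3$ is not admissible.
\end{Lemma}

\begin{proof}
By \ref{cox}(c) we may work in $\P^2$. Given $\Sigma$, let $Z$ consist of smooth points of $C$ outside $\Sigma$, exactly $d\deg C_i$ of them on each component $C_i$. The strict transform $\widetilde C\cong C$ has degree zero on each of its components, so it is nef on $X_Z$. Its restriction to $\widetilde C$ is $\cO_C(d)(-Z)\in\Pic^0(C)$.

The group $\Pic^0(C)$ has dimension $\binom{d-1}2>0$ and countably many torsion points. It is generated by differences of smooth points lying on a common component. Moving one point of $Z$ along a suitable component, we can therefore arrange that $\cO_C(d)(-Z)$ is not torsion. Then $\widetilde C$ is not semiample, and $X_Z$ is not a Mori dream space.
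\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
Let $Z$ lie on a small curve $C$. By \ref{cox}(a) we may assume that $Z$ contains the singular points of $C$. For each component $C_i$, the ring $R(Z\cap C_i)$ is finitely generated, by \ref{cox}(d) if $C_i$ is a line, and by Theorem~\ref{thm:main}(2) and \cite[Corollary 1.3.2]{BCHM} otherwise. Add the components in the order of Definition~\ref{def:forest}. At each step either \ref{cox}(c) or Theorem~\ref{thm:glue} applies, so $R(Z)$ is finitely generated.

For the converse it suffices to show that a connected admissible curve has minimal degree. Let $C$ be a counterexample with $r=\dim\langle C\rangle$ as small as possible, and regard it as a curve in $\P^r$. Then $\deg C>r$, and $r\geq3$ by Lemma~\ref{lem:plane}. Let $p$ be a general point of a component $C_1$. The projection $\pi_p$ extends to a morphism on $C$. Its image $C'\subset\P^{r-1}$ is a connected curve, admissible by \ref{cox}(b). If $\pi_p$ were generically injective on the union of the components it does not contract, then $\deg C'=\deg C-1>r-1$, contrary to the choice of $r$.

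So there are components $C_i,C_j$ with the following property. For general $(p,q)\in C_1\times C_i$, the line $\langle p,q\rangle$ is not contained in $C$ and passes through a third point $q'$, which is a general point of $C_j$. We now argue as in the classical trisecant lemma. Choose local analytic parametrizations by vectors, and write $q'=\alpha p+\beta q$ with $\alpha\beta\neq0$. Differentiating with respect to the parameters of $p$ and of $q$ shows that the tangent lines $T_pC_1$ and $T_qC_i$ lie in the span of $\langle p,q\rangle$ and $T_{q'}C_j$. This span is contained in a plane, so $T_pC_1$ and $T_qC_i$ meet.

Consequently the projection from $T_pC_1$ has zero differential along $C_i$, and $C_i$ lies in a plane containing $T_pC_1$. If $C_i$ is not a line, this plane is independent of $p$ and so contains $C_1$. If $C_i$ is a line, the same argument with the roles exchanged puts $C_1$ in a plane containing $C_i$. In either case the plane also contains $q'$, and hence $C_j$. The plane curve $C_1\cup C_i\cup C_j$ meets a line not contained in it in three distinct points, so it has degree at least three. This contradicts Lemma~\ref{lem:plane}.
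\end{proof}

\begin{Remark}
Connectedness cannot be dropped from the converse. The three general lines of $\P^4$ in Example~\ref{ex:intro} lie on a small curve, although their union is not small \cite[Example 0.5]{EGHP}. More generally, Theorem~\ref{thm:glue} allows one to attach linearly independent lines, each carrying any number of points, at the points of any configuration with finitely generated Cox ring. We do not know a classification of the disconnected curves all of whose finite subsets give Mori dream spaces.
\end{Remark}

\end{document}
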